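# Generalized Statistics of Excitations with Restricted Mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistics of lattice excitations are the Berry phases of hopping sequences that survive every local change of the hopping operators. For fully mobile excitations they are classified by the cohomology of an Eilenberg–MacLane space. Fractons, lineons, and the defects of subsystem symmetries lie outside that classification. In this work we classify the statistics of every translation-invariant pattern of Abelian excitations of finite fusion order on $\mathbb Z^d$. We make no assumption on mobility, and the hopping operators need not be Pauli operators. The answer is the translation-equivariant cohomology, in degree $d+2$, of a compact higher group formed by the closed hopping operators. Every class is quantized, is detected by finite processes, and is realized by local unitaries. For fractons of prime order in three dimensions whose charges are supported on an algebraic curve, the statistics consist exactly of a symmetric braiding and a fermion parity. Braiding is possible if and only if the curve shares a component with a translate of its inverse. In particular, a single species of fractons in Haah's code admits only bosonic and fermionic statistics.

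## I. Introduction

Statistics determine which excitations can condense, and they distinguish phases of matter. On a lattice they are measured by closed sequences of hopping operators in which all microscopic phases cancel, such as the T-junction process for particles [1, 2] and the flipping process for loops [3]. Kobayashi, Li, Xue, Hsin, and Chen [4] developed these examples into a framework for $p$-dimensional excitations with a finite Abelian fusion group $G$ in $d$ spatial dimensions. They conjectured that the statistics form the group $H^{d+2}(B^{d-p}G,U(1))$. The conjecture has since been proved on the boundary of a simplex [5], extended to finite higher groups [6], and recast in terms of hopping-operator algebras [7, 8].

These classifications concern excitations that can move in every direction. Many lattice models have excitations that cannot [9, 10]. Song, Tantivasadakarn, Shirley, and Hermele [11] showed that fractons nevertheless have self-statistics. They constructed "windmill" exchange processes and found semionic and fermionic examples, leaving open an exhaustive count of processes for fractal models. For Pauli codes, Haah's polynomial formalism [12] leads to charge modules and braiding pairings [13]. Shirley, Wickenden, Yang, Beaudry, and Hermele [14] recently proposed a general algebraic theory in which a chain complex encodes fusion and mobility, and a braiding on that complex encodes statistics.

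To our knowledge, it has not been determined from locality alone which statistics arbitrary hopping operators can give to excitations of restricted mobility. We solve that problem here.

### Summary of results

We describe the excitations by a translation-invariant map $\partial$ on the lattice $\Lambda=\mathbb Z^d$. It lists the charges created by each hopping operator. We may require the hopping phases to be periodic under a subgroup $\Gamma\subset\Lambda$. The choice $\Gamma=0$ imposes no symmetry, as in Ref. [4]. The group $T^*_\Gamma$ of statistics consists of all hopping phases allowed by locality, modulo local redefinitions.

Infinite closed products of hopping operators form a compact higher group. Let $K$ be its classifying space and let $W_\Gamma=\mathrm{Fun}(\Lambda/\Gamma,U(1))$. Our main result, Theorem IV.1, is

$$
T^*_\Gamma\;\cong\;H^{d+2}_\Lambda(K,W_\Gamma). \tag{1}
$$

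For mobile excitations this returns the group conjectured in Ref. [4]. For fractons in three dimensions, Theorem V.1 evaluates it in terms of the charge module $Q=\operatorname{coker}\partial$ and its support curve $C$.

| Excitations | $K$ | Statistics |
|---|---|---|
| Mobile, of dimension $p$ | $B^{d-p}G$ | $T^*_0=H^{d+2}(B^{d-p}G,U(1))$ |
| Defects of a subsystem symmetry $\Sigma$, with no local relations | $B\Sigma$ | $T^*_\Lambda=H^{d+2}(\Sigma\rtimes\mathbb Z^d,U(1))$ |
| Fractons in $d=3$, all $C\cap tC^{-1}$ finite | $B^2\Sigma$ | $T^*_0=\mathrm{Hom}(Q,\mathbb Z_2)$ |
| Fractons in $d=3$, some $C\cap tC^{-1}$ infinite | $B^2\Sigma$ | The same, extended by infinitely many braidings |

*Table I. Special cases of Eq. (1). The last two rows assume the hypotheses of Sec. V.*

Several ingredients come from earlier work. The excitation model and its invariance conditions follow Refs. [4, 5], and the use of resolutions follows Refs. [12–14]. Multiplication laws with local phases appear for mobile excitations in Ref. [8]. Passing from local densities to cohomology is a discrete form of descent [15]. The role of translations in Eq. (1) agrees with crystalline equivalence [16] and with the anomalies of finite modulated symmetries [17].

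Sec. II presents examples, and Sec. III sets up the framework. Sec. IV proves Eq. (1). Sec. V treats fractons in three dimensions, and Sec. VI discusses open problems.

## II. Examples of generalized statistics

We write unit translations as monomials $x_1,\dots,x_d$ and take coefficients in $\mathbb F_2$. The first two examples apply Theorem V.1. Our convention is $[A,B]=A^{-1}B^{-1}AB$.

### A. Fractons of Haah's code

One species of fractons in Haah's code [9] has two hopping operators per site, with

$$
\partial=(\,1+x_1+x_2+x_3,\;\;1+x_1x_2+x_2x_3+x_3x_1\,). \tag{2}
$$

Substituting $x_i=1+y_i$ turns these polynomials into $y_1+y_2+y_3$ and $y_1y_2+y_2y_3+y_3y_1$. Their common zero set $C$ consists of the two lines $(1+u,\,1+\xi u,\,1+\xi^2u)$, one for each primitive cube root of unity $\xi$. Thus $Q$ is a complete intersection of dimension one, and the hypotheses of Sec. V hold.

Suppose that $C\cap tC^{-1}$ were infinite for some $t=(t_1,t_2,t_3)$ with nonzero entries. Then on one of the lines

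$$
\frac{t_1}{1+u}+\frac{t_2}{1+\xi u}+\frac{t_3}{1+\xi^2u}=1
$$

would hold identically. This is impossible, because the three poles are distinct. Hence

$$
T^*_0=\mathrm{Hom}(Q,\mathbb Z_2). \tag{3}
$$

An element of this group selects the sites on which the fracton is a fermion. Each hopping operator must create an even number of fractons on those sites. Equation (3) says that no choice of hopping operators, Pauli or otherwise, produces any other self-statistics.

Exactly two of these classes come from translation-invariant realizations (Sec. V.B). They are the bosonic fractons of Haah's code and the fermionic fractons of Refs. [11, 18].

### B. Fractons of the X-cube model

Here the entries of $\partial$ are $(1+x_i)(1+x_j)$ for $i<j$ [10]. They generate the radical ideal of three coordinate lines through $(1,1,1)$, so $C=C^{-1}$. There are therefore infinitely many statistics beyond bosons and fermions. All their phases are fourth roots of unity.

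### C. A statistic that Pauli operators cannot realize

Consider a row with three species of spins $b_i(u)\in\mathbb F_2$ and charges $a_i(u)=b_i(u)+b_i(u+1)$. Let $X_i(u)$ flip $b_i(u)$, and set

$$
h_1(u)=X_1(u),\qquad h_2(u)=X_2(u)(-1)^{b_1(u)a_3(u-1)},\qquad h_3(u)=X_3(u)(-1)^{b_1(u)a_2(u)} .
$$

Each operator squares to one. The only nontrivial commutators are

$$
[h_1(u),h_2(u)]=(-1)^{a_3(u-1)},\quad [h_1(u),h_3(u)]=(-1)^{a_2(u)},\quad [h_2(u+1),h_3(u)]=(-1)^{a_1(u)},
$$

and these depend only on nearby charges.

Place a copy on each row $v$ of the square lattice, and put $U_i(u,v)=h_i^{(v)}(u)\,h_i^{(v+1)}(u)$. This realizes three copies of the pattern $\partial=(1+x_1)(1+x_2)$, whose single charges are immobile. The product $V_i$ of $U_i$ over a rectangle is a pair of $h_i$ strings, and it creates four corner charges.

Choose three rectangles whose top strings lie on one row and whose bottom strings lie on different rows. Let exactly one end of the first top string lie in the overlap of the other two. Then

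$$
[V_1,[V_2,V_3]]=-1 . \tag{4}
$$

A local redefinition multiplies $V_i$ by $e^{iF_i(a)}$, where $F_i$ is a sum of local functions. Let $\Delta_j$ denote the finite difference under adding the corners of rectangle $j$. The phase in Eq. (4) changes by terms $\Delta_1\Delta_2F_3$ and $\Delta_1\Delta_3F_2$. These vanish when corners of different rectangles are far apart.

Pauli operators have trivial double commutators, so this class has no Pauli representative. The classification must therefore allow more than a bilinear braiding.

## III. Framework for generalized statistics

### A. Excitation patterns and realizations

Let $\tau_x$ be translation by $x\in\Lambda$, and let $B(x,r)$ be the cube of radius $r$ about $x$. For a finite Abelian group $G$, write $G^\Lambda$ for all $G$-valued fields and $G[\Lambda]$ for the finitely supported ones. The field $g_x$ equals $g$ at $x$ and vanishes elsewhere. We identify $U(1)$ with $\mathbb R/2\pi\mathbb Z$.

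**Definition III.1 (Excitation pattern).** A pattern is a translation-equivariant homomorphism $\partial:G_1[\Lambda]\to G_0[\Lambda]$, with $G_0$ and $G_1$ finite Abelian. Its configurations form the group $\mathcal A=\operatorname{im}\partial$. Its hops form the set $\mathcal S=\{g_x: g\ne0\}\subset G_1[\Lambda]$.

Hopping operators act on configuration states by

$$
U(s)|a\rangle=e^{i\theta(s,a)}|a+\partial s\rangle .
$$

A word $w$ in the operators $U(s)^{\pm1}$ is *closed* if it leaves the configuration unchanged. It then acts on $|a\rangle$ by a phase $e^{i\theta(w,a)}$.

**Definition III.2 (Realization).** A $\Gamma$-periodic realization is a function $\theta:\mathcal S\times\mathcal A\to U(1)$ with three properties.

- **(R1)** There is an $r$ such that hopping operators at distance greater than $r$ commute.
- **(R2)** For every $n$ there is an $n'$ such that, for all $x$ and all closed words $w$ with letters in $B(x,n)$, the phase $\theta(w,a)$ depends on $a$ only through its restriction to $B(x,n')$.
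- **(R3)** $\theta(\tau_\gamma w,\tau_\gamma a)=\theta(w,a)$ for closed $w$ and $\gamma\in\Gamma$.

Conditions (R1) and (R2) hold whenever the $U(s)$ have bounded support and the reduced state of $|a\rangle$ on a cube depends only on $a$ near that cube. Condition (R2) corresponds to the form of the locality identity in Ref. [4] that compares configurations agreeing near the operators. Together, (R1) and (R2) make a nested commutator trivial once its operators are spread over a large enough region.

**Definition III.3 (Generalized statistics).** A realization is *trivial* if

$$
\theta(s,a)=\varphi(s,a)+\chi(a+\partial s)-\chi(a). \tag{5}
$$

Here $\chi$ is arbitrary, while $\varphi$ is $\Gamma$-invariant and, for some $r$, $\varphi(g_x,a)$ depends on $a$ only within $B(x,r)$. The group $T^*_\Gamma$ is the group of realizations under addition, modulo the trivial ones.

The function $\chi$ rephases the states, and $\varphi$ redefines the hopping operators locally. If operators are given only for generators of $G_1$, we define the others as products. By (R2), different choices of products give the same class.

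### B. Statistical processes

As in Ref. [4], consider finite formal sums $\sum\epsilon(s,a)\theta(s,a)$ with integer coefficients. Let $E^{(r)}_{\rm inv}$ consist of those satisfying

$$
\sum_s\epsilon(s,a)=\sum_s\epsilon(s,a-\partial s),\qquad \sum_{a:\ a|_{B(x,r)}=\alpha}\epsilon(g_x,a)=0
$$

for all $a$ in the first equation and all $g_x,\alpha$ in the second. The first condition says that the sum counts the steps of a closed word. The second says that redefinitions of range $r$ cancel.

**Proposition III.4.** *Two realizations have the same class in $T^*_0$ if and only if they agree on $E^{(r)}_{\rm inv}$ for some $r$.*

*Proof.* The group $E^{(r)}_{\rm inv}$ is the kernel of a homomorphism of free Abelian groups. The dual of that homomorphism is the map $(\chi,\varphi)\mapsto\theta$ of Eq. (5), at range $r$. Since $U(1)$ is divisible, a character vanishes on the kernel exactly when it lies in the image of the dual. ∎

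Thus $T^*_0$ is exactly the information measured by large statistical processes.

### C. The higher group of closed hopping operators

Let $N$ be the exponent of $G_1$. The ring $\mathbb Z_N[\Lambda]$ is Noetherian, so $\partial$ extends to an equivariant exact sequence

$$
\cdots\xrightarrow{\partial}G_2[\Lambda]\xrightarrow{\partial}G_1[\Lambda]\xrightarrow{\partial}\mathcal A\to0 , \tag{6}
$$

with each $G_j$ finite and annihilated by $N$. Fix any such sequence. The group $G_2$ lists the local relations among hops.

Allowing infinite support gives a complex of compact groups,

$$
\mathbf C:\qquad\cdots\to G_2^\Lambda\to G_1^\Lambda\to\Omega,\qquad \Omega=\partial(G_1^\Lambda),
$$

with $\Omega$ in degree zero. The groups $\Omega$ and $\mathcal A$ have the same restrictions to finite sets. The complex $\mathbf C$ need not be exact. Its homology $\Sigma_j=H_j(\mathbf C)$ is a compact group of $(j-1)$-form symmetries, and $\Sigma_0=0$.

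Let $K$ be the simplicial group associated with $\mathbf C$ by the Dold–Kan construction. An $n$-simplex labels every $j$-face of $\Delta^n$ by an element of $\mathbf C_j$. The boundary of each label must equal the alternating sum of the labels on its faces.

The labels on faces containing vertex $0$ are free and determine all others. Therefore

$$
K_n\cong\Omega\times H_n^\Lambda
$$

for a finite group $H_n$. We write a simplex as $(a,\zeta)$, and the constant simplices are those with $\zeta=0$.

An edge is a pair $(a,\lambda)$. After a local change of coordinates, a triangle is a quadruple $(a,\lambda,\mu,\rho)$. Its edges $01$, $12$, and $02$ carry $\lambda$, $\mu$, and $\lambda+\mu-\partial\rho$.

Let $K^{\rm fin}\subset K$ be the simplicial group associated with the sequence (6). That sequence is exact, so $K^{\rm fin}$ is contractible.

**Definition III.5 (Density).** A density on $K_n$ is a family of functions $f_x:K_n\to U(1)$, indexed by $x\in\Lambda$. We require that, for some $r$, each $f_x$ depends only on the labels in $B(x,r)$, and that $f_{x+\gamma}\circ\tau_\gamma=f_x$ for $\gamma\in\Gamma$.

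Densities form a cochain complex $D^\bullet$ under the simplicial coboundary $\delta$. Translations act by $(t\cdot f)_x=f_{x+t}$. The assignment $k\mapsto\big(x\mapsto f_x(\tau_xk)\big)$ identifies $D^n$ with the locally constant functions from $K_n$ to the discrete group $W_\Gamma$.

We write $H^*(K,W_\Gamma)$ for the cohomology of $D^\bullet$, and $H^*_\Lambda(K,W_\Gamma)$ for the hypercohomology $H^*(\Lambda,D^\bullet)$. They are related by the spectral sequence

$$
E_2^{i,j}=H^i\big(\Lambda,H^j(K,W_\Gamma)\big)\ \Longrightarrow\ H^{i+j}_\Lambda(K,W_\Gamma),\qquad 0\le i\le d. \tag{7}
$$

If $\Gamma$ has finite index, Shapiro's lemma identifies $H^*_\Lambda(K,W_\Gamma)$ with the $\Gamma$-equivariant continuous cohomology of $K$ with coefficients in $U(1)$.

## IV. Classification of generalized statistics

**Theorem IV.1 (Classification).** *For every excitation pattern on $\mathbb Z^d$ and every subgroup $\Gamma\subset\mathbb Z^d$,*

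$$
T^*_\Gamma\cong H^{d+2}_\Lambda(K,W_\Gamma).
$$

We first identify $T^*_\Gamma$ with the second cohomology of a complex of local functionals. Descent then raises the degree by $d$.

### A. Local functionals

Let $\tilde D^n\subset D^n$ be the densities that vanish at $\zeta=0$. For such a density, $\sum_xf_x$ is a finite sum on $K_n^{\rm fin}$. We call the resulting function a *local functional*. These functions form a subcomplex $\mathcal L^\bullet$ of the cochains on $K^{\rm fin}$.

**Lemma IV.2.** *Let $F$ be a $\Gamma$-invariant function on $K_n^{\rm fin}$ with $F(a,0)=0$. Then $F\in\mathcal L^n$ if and only if there is an $r$ with the following property. Whenever $\zeta$ and $\zeta'$ differ only at $x$, the increment $F(a,\zeta')-F(a,\zeta)$ is determined by $a,\zeta,\zeta'$ on $B(x,r)$.*

*Proof.* Necessity follows from the definition. For sufficiency, order $\Lambda$ lexicographically. This order is translation invariant. Let $\zeta_{\le x}$ and $\zeta_{<x}$ denote the corresponding truncations, and set

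$$
f_x(a,\zeta)=F(a,\zeta_{\le x})-F(a,\zeta_{<x}).
$$

This is a density in $\tilde D^n$, and its sum telescopes to $F$. ∎

### B. From local cocycles to realizations

Let $\omega\in\mathcal L^2$ be closed. Since $K^{\rm fin}$ is contractible, $\omega=\delta\vartheta$ for some cochain $\vartheta$, which is unique up to $\delta\chi$. In general $\vartheta$ is not local. Evaluation on constant triangles gives $\vartheta(a,0)=0$.

Define $V(\lambda)|a\rangle=e^{i\vartheta(a,\lambda)}|a+\partial\lambda\rangle$. The equation $\omega=\delta\vartheta$ reads

$$
V(\mu)V(\lambda)|a\rangle=e^{i\omega(a,\lambda,\mu,\rho)}\,V(\lambda+\mu-\partial\rho)|a\rangle . \tag{8}
$$

In particular, $\omega(a,\lambda,0,0)=\omega(a,0,\mu,0)=0$. We claim that $U(s)=V(s)$ is a realization.

For distant $x$ and $y$, locality gives

$$
\omega(a,g_x,h_y,0)=\omega(a,g_x,0,0)+\omega(a,0,h_y,0)=0 .
$$

Both orderings of the two hops therefore equal $V(g_x+h_y)$. This proves (R1).

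Next take a closed word with letters in $B(x,n)$. Repeated use of Eq. (8) with $\rho=0$ reduces it to $V(\nu)$, where $\nu$ is supported in $B(x,n)$ and $\partial\nu=0$. Each step contributes a value of $\omega$ that depends on $a$ only near $B(x,n)$.

By exactness, $\nu=\partial\rho$. Only finitely many $\nu$ occur up to translation, so $\rho$ can be chosen within a distance of $x$ that depends only on $n$. Equation (8) gives

$$
V(\nu)|a\rangle=e^{i\omega(a,\nu,0,\rho)}|a\rangle,
$$

which proves (R2). These expressions are $\Gamma$-invariant, which proves (R3).

If $\omega\in\delta\mathcal L^1$, then $\vartheta$ is a local functional plus $\delta\chi$, and the realization is trivial. We obtain a homomorphism

$$
\Phi:H^2(\mathcal L^\bullet)\to T^*_\Gamma .
$$

To prove that $\Phi$ is injective, suppose the realization is trivial. After subtracting $\delta\chi$, we have $\vartheta(a,g_x)=\varphi(g_x,a)$. Equation (8) then gives

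$$
\vartheta(a,\lambda+g_x)-\vartheta(a,\lambda)=\varphi(g_x,a+\partial\lambda)-\omega(a,\lambda,g_x,0).
$$

The last term is an increment of $\omega$, because $\omega(a,\lambda,0,0)=0$. The right side is therefore determined by data near $x$. Induction on the support of $\lambda$ shows that $\vartheta$ is $\Gamma$-invariant. Lemma IV.2 gives $\vartheta\in\mathcal L^1$, so $[\omega]=0$.

### C. From realizations to local cocycles

Now let $U$ be any realization. Define $V(\lambda)$ as the lexicographically ordered product of the hops in $\lambda$, with $V(0)=1$. Define $\vartheta$ as its phase, and define $\omega=\delta\vartheta$ by Eq. (8).

The cocycle $\omega$ is the phase of a closed word, so it is $\Gamma$-invariant by (R3). It vanishes on constant triangles. We must show that it is local.

Write $\approx$ for equality on $|a\rangle$ up to a phase determined by the variables within a uniformly bounded distance of $x$. For $\eta$ supported in a fixed neighborhood of $x$, we have

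$$
V(\lambda+\eta)\approx V(\eta)V(\lambda)\approx V(\lambda)V(\eta). \tag{9}
$$

Indeed, these words are related by moving the letters of $\eta$ through $V(\lambda)$ and merging letters on equal sites. By (R1), passing a distant letter costs no phase. Each remaining step costs the phase of a closed word near $x$, evaluated on an intermediate configuration.

By (R2), that phase sees the intermediate configuration only near $x$. There it is determined by $a,\lambda,\eta$ near $x$, since it equals $a$ plus boundaries of partial sums taken in a fixed order. This proves Eq. (9).

Put $\nu=\lambda+\mu-\partial\rho$. Equation (9) gives

$$
V(\mu+g_x)V(\lambda)\approx V(\mu)V(\lambda+g_x)\approx U(g_x)V(\mu)V(\lambda)\approx e^{i\omega(a,\lambda,\mu,\rho)}V(\nu+g_x).
$$

Hence the increments of $\omega$ in $\lambda$ and in $\mu$ are local.

For $h\in G_2$, the word $V(-\partial h_x)$ is closed and lies near $x$. Therefore

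$$
V(\nu-\partial h_x)\approx V(-\partial h_x)V(\nu)\approx V(\nu),
$$

and the increment in $\rho$ is local as well. Lemma IV.2 gives $\omega\in\mathcal L^2$. By construction $\Phi[\omega]$ is the class of $U$, so $\Phi$ is an isomorphism.

### D. Descent

We use Poincaré duality for $\mathbb Z^d$, which gives $H^i(\Lambda,-)=H_{d-i}(\Lambda,-)$ [19]. Suppose a module is *induced*, meaning that it is a direct sum of subgroups freely permuted by $\Lambda$. Its cohomology then vanishes except in degree $d$, where it equals the coinvariants.

**Lemma IV.3.** *The module $\tilde D^n$ is induced, and summation identifies its coinvariants with $\mathcal L^n$.*

*Proof.* For a finite set $Y\subset\Lambda$, let $\zeta^Y$ agree with $\zeta$ on $Y$ and vanish elsewhere. Define the $Y$-component of a function by

$$
f^Y(a,\zeta)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}f(a,\zeta^{Y'}).
$$

For a density in $\tilde D^n$, Möbius inversion gives $f_x=\sum_Yf_x^Y$. Only nonempty subsets of $B(x,r)$ contribute.

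It follows that $\tilde D^n=\bigoplus_{Y\neq\varnothing}\tilde D^n_Y$, where $\tilde D^n_Y$ consists of densities for which $f_x$ has only an $(x+Y)$-component. Translation by $t$ maps $\tilde D^n_Y$ to $\tilde D^n_{Y+t}$. The action on nonempty finite sets is free, so the module is induced.

Its coinvariants are the sum of the $\tilde D^n_Y$ over one set $Y$ from each orbit. For a density in that sum, the $(x+Y)$-component of $\sum_yf_y$ is $f_x^{x+Y}$. The functional thus determines the density, and summation is injective on coinvariants. It is surjective by definition. ∎

The lemma gives

$$
H^{d+2}(\Lambda,\tilde D^\bullet)\cong H^2(\mathcal L^\bullet).
$$

The quotient $D^\bullet/\tilde D^\bullet$ consists of the densities on the constant simplicial set $\Omega$. Its cohomology lies in degree zero, so its $\Lambda$-hypercohomology vanishes above degree $d$. The long exact sequence gives

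$$
H^{d+2}(\Lambda,\tilde D^\bullet)\cong H^{d+2}(\Lambda,D^\bullet).
$$

Combining these isomorphisms with $\Phi$ proves Theorem IV.1. ∎

### E. Consequences

If $\Sigma_c$ is the only nonzero homology of $\mathbf C$, Appendix A allows us to replace $K$ by $B^c\Sigma_c$.

**Corollary IV.4 (Mobile excitations).** *For $p$-dimensional $G$-excitations on any periodic cellulation of $\mathbb R^d$, with $0\le p<d$,*

$$
T^*_\Gamma\cong H^{d+2}(B^{d-p}G\times B\Gamma,U(1)).
$$

*Proof.* Take the cellular chains of dimensions $p+1,\dots,d$ in Eq. (6). For $j\ge1$, $\Sigma_j$ is the locally finite homology of $\mathbb R^d$ in degree $p+j$. This is $G$ for $j=d-p$ and zero otherwise. Translations act trivially on it, and Shapiro's lemma gives the result. ∎

**Corollary IV.5 (Subsystem symmetries).** *Suppose $\partial$ is injective, and let $\Sigma=\ker(G_1^\Lambda\to G_0^\Lambda)$. For $\Gamma$ of finite index, $T^*_\Gamma$ is the continuous group cohomology $H^{d+2}(\Sigma\rtimes\Gamma,U(1))$.*

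*Proof.* Take $G_j=0$ for $j\ge2$. Then $K$ can be replaced by $B\Sigma$. ∎

This covers the line symmetries of plaquette models and the fractal symmetries generated by linear cellular automata.

**Corollary IV.6 (Quantization).** *A positive integer depending only on $N$ and $d$ annihilates $T^*_\Gamma$.*

*Proof.* Since $W_\Gamma$ is divisible, $H^j(K,W_\Gamma)$ is the direct limit of $\mathrm{Hom}(H_j(K'),W_\Gamma)$ over the finite quotients $K'$ of Appendix A. Each $K'$ is homotopy equivalent to a product of spaces $B^i\mathbb Z_m$, with $i\ge1$ and $m\mid N$.

The Künneth formula bounds the exponent of $H_j(K')$, for $1\le j\le d+2$, in terms of $N$ and $d$. The row $j=0$ of Eq. (7) does not contribute in total degree $d+2$. ∎

**Proposition IV.7 (Lattice models).** *Every class is realized in every finite box, on a tensor product of qudits, by unitaries whose range is independent of the box.*

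*Proof.* Choose $\omega=\delta\vartheta$ representing the class. Put $\mathbb C[G_1]$ on each site of the box. For $x$ and $\lambda$ in the box, set

$$
\hat U(g_x)|\lambda\rangle=e^{i\omega(0,\lambda,g_x,0)}|\lambda+g_x\rangle,\qquad |a\rangle\propto\sum_{\partial\lambda=a}e^{-i\vartheta(0,\lambda)}|\lambda\rangle .
$$

The phase in $\hat U(g_x)$ is an increment of $\omega$, so this operator has bounded range. The identity $\omega=\delta\vartheta$ gives $\hat U(g_x)|a\rangle=e^{i\vartheta(a,g_x)}|a+\partial g_x\rangle$. ∎

## V. Statistics of fractons in three dimensions

### A. Braiding and fermion parity

Let $d=3$, and let $G_0,G_1$ be vector spaces over a prime field $\mathbb F_\ell$. Put $R=\mathbb F_\ell[\Lambda]$ and $Q=\operatorname{coker}\partial$.

We assume that $Q$ has Krull dimension one and no nonzero finite submodule. The second condition says that no nontrivial charge is fully mobile. The support of $Q$ is then a curve $C$ in the torus $(\overline{\mathbb F}_\ell^{\times})^3$.

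These assumptions say that $Q$ is Cohen–Macaulay of codimension two. Thus $\mathrm{Ext}^j_R(Q,R)$ vanishes for $j\ne2$, and $\mathrm{Ext}^2_R(Q,R)$ is Cohen–Macaulay with the same support [20].

The modules $P_j=G_j[\Lambda]$ form a free resolution of $Q$. Up to inversion of $\Lambda$, the continuous characters of $G_\bullet^\Lambda$ form the complex $\mathrm{Hom}_R(P_\bullet,R)$. Hence $\Omega=G_0^\Lambda$, and the only homology of $\mathbf C$ is $\Sigma=\Sigma_2$.

The character module $M$ of $\Sigma$ is $\mathrm{Ext}^2_R(Q,R)$, up to inversion. It has no nonzero finite submodule. Our conditions on $C$ will be invariant under inversion, so we also write $C$ for the support of $M$.

Put $W'_\Gamma=\mathrm{Fun}(\Lambda/\Gamma,\mathbb F_\ell)$, and define the *braiding group*

$$
\mathcal B_\Gamma=H^1(\Lambda,\,W'_\Gamma\otimes M\otimes M).
$$

Tensor products are over $\mathbb F_\ell$, and $\Lambda$ acts diagonally. Let $\kappa$ exchange the two copies of $M$, and let $\mathcal B_\Gamma^\kappa$ be the fixed subgroup.

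Each $\varepsilon\in\mathrm{Hom}(Q,\mathbb Z_2)$ defines a *Majorana realization*. Let $\psi_0(a)\in\mathbb Z_2[\Lambda]$ record, at each site, the value of $\varepsilon$ on the part of $a$ at that site. Place a Majorana operator $\gamma_x$ on each site. The hop $s$ shifts the configuration by $\partial s$ and applies

$$
\prod_x\gamma_x^{\psi_0(\partial s)_x}.
$$

This product is even and closed words are scalars, so (R1) and (R2) hold. For odd $\ell$, only $\varepsilon=0$ occurs.

**Theorem V.1 (Fracton statistics).** *Under the assumptions above, the following statements hold.*

*(a) There is an exact sequence*

$$
0\to\mathrm{Hom}(Q,\mathbb Z_2)\to T^*_0\to\mathcal B_0^\kappa\to0 .
$$

*The first map sends $\varepsilon$ to its Majorana realization. The group $T^*_0$ is annihilated by $\ell\gcd(2,\ell)$.*

*(b) If $C\cap tC^{-1}$ is finite for every $t$ in the torus, then $\mathcal B_\Gamma=0$ for every $\Gamma$. In $T^*_0$, every realization is then equivalent to exactly one Majorana realization.*

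*(c) Otherwise $\mathcal B_0^\kappa$ is infinite. Infinitely many of its elements come from realizations periodic under a single sublattice of finite index.*

Reference [11] obtained the bound $N\gcd(2,N)$ for windmill processes of foliated fractons of order $N$. For prime order, part (a) extends it to all statistical processes and all patterns considered here.

### B. Reduction to quadratic forms

**Lemma V.2.** *Let $\mathcal F$ be a functor from finite-dimensional $\mathbb F_\ell$-spaces to $\Lambda$-modules, with $\mathcal F(0)=0$. Define $\mathcal F(M)$ as the direct limit over finite-dimensional subspaces. Let $\Lambda$ act through both $\mathcal F$ and $M$. Then $\mathcal F(M)$ has no nonzero invariant element.*

*Proof.* Inclusions of vector spaces split, so each $\mathcal F(V)$ embeds in $\mathcal F(M)$. For two subspaces, choose a projection $V_1+V_2\to V_1$ that maps $V_2$ onto $V_1\cap V_2$. Applying $\mathcal F$ to it shows that

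$$
\mathcal F(V_1)\cap\mathcal F(V_2)=\mathcal F(V_1\cap V_2).
$$

Every element therefore lies in $\mathcal F(V)$ for a smallest $V$. If the element is invariant, this $V$ is a finite submodule of $M$, and so $V=0$. ∎

The first reduced homology groups of $B^2A$ are $H_2=A$, $H_3=0$, and $H_4$, which is universal for quadratic forms on $A$ [21]. Since $W_\Gamma$ is divisible,

$$
H^1(K,W_\Gamma)=H^3(K,W_\Gamma)=0,\qquad H^2(K,W_\Gamma)=W'_\Gamma\otimes M,\qquad H^4(K,W_\Gamma)=\mathrm{Quad}.
$$

Here $\mathrm{Quad}$ denotes the locally constant quadratic forms $\Sigma\to W_\Gamma$.

Lemma V.2 gives $E_2^{0,4}=E_2^{0,5}=0$ in Eq. (7). The only terms of total degree five are $E_2^{3,2}$ and $E_2^{1,4}$, and no nonzero differential meets them. Hence

$$
0\to H^3(\Lambda,W'_\Gamma\otimes M)\to T^*_\Gamma\to H^1(\Lambda,\mathrm{Quad})\to0 . \tag{10}
$$

We next compute the linear terms. The $\mathbb F_\ell$-linear densities on $G_j^\Lambda$ form an induced module. Its coinvariants are the $\Gamma$-invariant linear functionals on $P_j$. The complex of these densities has cohomology $W'_\Gamma\otimes M$ in degree two and none elsewhere. As in Sec. IV.D, it follows that

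$$
H^{j+1}(\Lambda,W'_\Gamma\otimes M)\cong H^j\big(\mathrm{Hom}(P_\bullet,\mathbb F_\ell)^\Gamma\big). \tag{11}
$$

For $j=0$, this is $\mathrm{Hom}(Q,\mathbb F_\ell)^\Gamma$. For $\Gamma=0$ and $j>0$, it vanishes because $P_\bullet$ is a resolution. Thus

$$
T^*_0=H^1(\Lambda,\mathrm{Quad}).
$$

Quadratic forms on an $\mathbb F_\ell$-space are annihilated by $\ell\gcd(2,\ell)$, which proves the bound in (a).

Put $Z=W'_\Gamma\otimes M\otimes M$. Polarization of quadratic forms gives

$$
0\to L\to\mathrm{Quad}\to Z^\kappa\to0,
$$

where $L=W'_\Gamma\otimes M$ for $\ell=2$ and $L=0$ otherwise.

By Lemma V.2, the modules $Z^\kappa$, $(1-\kappa)Z$, and $Z/(1-\kappa)Z$ have no invariants. The last of these facts makes $H^1(\Lambda,(1-\kappa)Z)\to\mathcal B_\Gamma$ injective. The sequence $0\to Z^\kappa\to Z\to(1-\kappa)Z\to0$ then gives $H^1(\Lambda,Z^\kappa)=\mathcal B_\Gamma^\kappa$. We obtain

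$$
0\to\mathrm{Hom}(Q,\mathbb Z_2)^\Gamma\to H^1(\Lambda,\mathrm{Quad})\to\mathcal B_\Gamma^\kappa\to H^2(\Lambda,L). \tag{12}
$$

For $\Gamma=0$, the last group vanishes by Eq. (11). This proves the exact sequence in (a). We identify its first map in Sec. V.D.

For Haah's pattern with $\Gamma=\Lambda$, the coinvariants of both $Q$ and $M$ are $\mathbb Z_2$. Part (b) and Eqs. (10) and (12) show that $T^*_\Lambda$ has order four. Its image in $T^*_0$ has order two, as stated in Sec. II.A.

### C. The criterion for braiding

Let $X=M\otimes M$, with $R$ acting diagonally. Poincaré duality, together with the inversion symmetry of $W'_\Gamma$, gives

$$
\mathcal B_\Gamma\cong\mathrm{Tor}_2^R(W'_\Gamma,X). \tag{13}
$$

Over $R\otimes R$, the module $X$ is finitely generated and Cohen–Macaulay of dimension two, with support $C\times C$. The diagonal inclusion $R\to R\otimes R$ corresponds to multiplication in the torus. The fiber of $C\times C$ over $t$ is isomorphic to $C\cap tC^{-1}$.

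Take a closed point $\mathfrak n$ of $C\times C$ lying over a maximal ideal $\mathfrak m\subset R$. Let $e\in\{0,1\}$ be the dimension of the fiber at $\mathfrak n$. Since $X_{\mathfrak n}$ is Cohen–Macaulay, $\mathfrak m$ has depth $2-e$ on it.

Locally, $\mathfrak m$ is generated by a regular sequence of length three. The highest nonzero Koszul homology occurs in degree three minus the depth [20]. Therefore

$$
\max\{i:\mathrm{Tor}^R_i(R/\mathfrak m,X)_{\mathfrak n}\neq0\}=1+e . \tag{14}
$$

This number is also the flat dimension of $X_{\mathfrak n}$ over $R$. To see this, resolve $X$ by finite free $R\otimes R$-modules, which are flat over $R$. Apply the local flatness criterion to the syzygies: a finite module over a Noetherian local $R_{\mathfrak m}$-algebra is flat over $R_{\mathfrak m}$ if its $\mathrm{Tor}_1$ with $R/\mathfrak m$ vanishes [22, Theorem 22.3].

If all fibers are finite, $X$ has flat dimension at most one over $R$. Equation (13) then proves (b).

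Otherwise, some fiber over a point $\mathfrak m$ contains an irreducible curve $C'$. By Eq. (14), the finitely generated $R\otimes R$-module

$$
Y=\mathrm{Tor}_2^R(R/\mathfrak m,X)
$$

has $C'$ in its support.

Let $\Gamma$ be the kernel of the action of $\Lambda$ on the finite field $R/\mathfrak m$. It has finite index. Evaluating a nonzero linear functional on translates embeds $R/\mathfrak m$ in $W'_\Gamma$. The flat dimension of $X$ is at most two, so $\mathrm{Tor}_2^R(-,X)$ preserves injections. Hence

$$
Y\subset\mathcal B_\Gamma\subset\mathcal B_0 .
$$

The curve $C'$ meets the diagonal in finitely many points, since $u^2=t$ has finitely many solutions in the torus. We can therefore choose a coordinate $q=x_i\otimes1$ such that $q-\kappa q$ does not vanish identically on $C'$. The module $(q-\kappa q)Y$ still has $C'$ in its support, so it is infinite. For $y\in Y$,

$$
(q-\kappa q)y=(1+\kappa)(qy)-(\kappa q)(1+\kappa)y .
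$$

Thus $(1+\kappa)Y\subset\mathcal B_0^\kappa$ is infinite as well.

Finally, restricting a bilinear form to the diagonal defines a map $Z\to\mathrm{Quad}$ whose polarization is $1+\kappa$. By Eq. (10), every element of $(1+\kappa)Y$ comes from $T^*_\Gamma$. This proves (c).

### D. Identification of the fermionic classes

It remains to identify the first map in (a). Let $\ell=2$ and $\Gamma=0$. By Eq. (11), a parity $\varepsilon$ defines a class $[\varepsilon]\in H^3_\Lambda(K,W'_0)$, represented by linear densities. In the spectral sequence it is detected by

$$
\varepsilon\in E_2^{1,2}=H^1(\Lambda,W'_0\otimes M).
$$

Densities with values in $\mathbb F_2$ form a cosimplicial commutative algebra, so Steenrod squares are defined. We use their standard compatibility with the spectral sequence [23]. If a class is detected in $E_2^{i,j}$ and $k\le j$, its $Sq^k$ is detected by applying $Sq^k$ to the coefficients.

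For a character $m$ of $\Sigma$, the class $\pi Sq^2m=\pi\,m\cup m$ corresponds to the quadratic form $\sigma\mapsto\pi m(\sigma)$. This is the inclusion $L\to\mathrm{Quad}$. The first map in (a) is therefore

$$
\varepsilon\longmapsto\pi Sq^2[\varepsilon].
$$

Now consider mobile $\mathbb Z_2$ particles on the cubic lattice, with space $K'$. Corollary IV.4 gives $T^*_0=H^5(B^3\mathbb Z_2,U(1))=\mathbb Z_2$. The generator is $\pi Sq^2\iota$, where the fundamental class $\iota$ is defined by the total parity. Majorana hopping realizes this generator, because it gives $-1$ on arbitrarily large T-junctions [1].

The map $\psi_0$ sends each $\partial s$ to an even set of points in a bounded box. Boxes are acyclic, so induction on degree extends $\psi_0$ to a chain map from $P_\bullet$ to the cubical $\mathbb F_2$-chains. Each component has bounded range. This gives a simplicial map $\psi:K\to K'$.

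Although $\psi$ need not commute with translations, the pullback $f_x\mapsto f_x\circ\psi$ commutes with the $\Lambda$-action on densities. It also commutes with products, summation, and $\delta$. It therefore respects Steenrod squares and the isomorphism of Theorem IV.1.

We have $\psi^*\iota=[\varepsilon]$. The pullback of mobile Majorana hopping is the Majorana realization of $\varepsilon$, up to a constant sign for each hop. Its class is thus

$$
\psi^*(\pi Sq^2\iota)=\pi Sq^2[\varepsilon].
$$

This completes the proof of Theorem V.1. ∎

## VI. Discussions

We have classified the statistics of all translation-invariant Abelian excitation patterns of finite fusion order. The Eilenberg–MacLane formula is the special case in which the closed hopping operators form a finite higher group. For restricted mobility that group is compact and usually infinite, and translations act on it nontrivially.

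For the three-dimensional fractons of Sec. V, locality forces the statistics to be quadratic. Higher invariants such as Eq. (4) do not occur there, even for non-Pauli operators. This supports the use of braidings and quadratic forms in algebraic theories of fractons [13, 14]. We have not worked out a precise dictionary between $\mathcal B_\Gamma$ and the braidings of Ref. [14].

Our theorem concerns the infinite lattice, with operators and redefinitions of arbitrary finite range. It does not address the dependence of the group in Ref. [4] on a finite triangulation. It also classifies the statistics of a specified pattern, which is only part of the data of a gapped phase.

Three questions remain open here. The first is to construct short processes for all classes, extending the windmills of Ref. [11]. The second is to prove that every nonzero class in $T^*_0$ obstructs short-range entanglement, as argued for mobile excitations in Ref. [4]. The third is to treat restricted mobility together with the non-Abelian higher-group fusion rules of Ref. [6].

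## Appendix A: Replacing $K$ by a simpler model

Let $\mathbf C$ be a nonnegatively graded complex of profinite Abelian groups. Its Pontryagin dual $J$ is a cochain complex of discrete torsion groups. Finite subcomplexes $J_0\subset J$ correspond to finite quotients of $\mathbf C$. The locally constant cochains on $K$ are the direct limit of the ordinary cochains on the associated simplicial groups.

**Lemma A.1.** *Let $\mathbf C'\subset\mathbf C$ be a closed subcomplex. If $\mathbf C/\mathbf C'$ is acyclic, the inclusion induces an isomorphism on locally constant cohomology. If $\mathbf C'$ is acyclic, the quotient map does so.*

*Proof.* Every finite subcomplex of an acyclic torsion complex lies in a finite acyclic subcomplex. To construct one, add primitives of its cocycles, working downward from the top degree.

Consider the dual sequence $0\to J'\to J\to J''\to0$.

If $J'$ is acyclic, the finite subcomplexes $J_0$ with $J_0\cap J'$ acyclic are cofinal. Their images are cofinal in $J''$, and each $J_0$ is quasi-isomorphic to its image.

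If $J''$ is acyclic, the finite subcomplexes $J_0$ with acyclic image are cofinal. Their intersections with $J'$ are cofinal in $J'$, and each $J_0\cap J'\to J_0$ is a quasi-isomorphism.

A quasi-isomorphism of finite complexes gives a homotopy equivalence of the associated simplicial groups. Taking direct limits proves both statements. ∎

Suppose $\Sigma_c$ is the only homology of $\mathbf C$. Apply the lemma to the inclusion of the truncation

$$
\cdots\to\mathbf C_{c+1}\to\ker(\mathbf C_c\to\mathbf C_{c-1}),
$$

and then to its quotient map onto $\Sigma_c$ in degree $c$. Both maps commute with translations. They therefore identify the spectral sequence (7), from $E_2$ onward, with that of $B^c\Sigma_c$.

## References

1. M. Levin and X.-G. Wen, Phys. Rev. B **67**, 245316 (2003).
2. K. Kawagoe and M. Levin, Phys. Rev. B **101**, 115113 (2020).
3. L. Fidkowski, J. Haah, and M. B. Hastings, Phys. Rev. B **106**, 165135 (2022).
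4. R. Kobayashi, Y. Li, H. Xue, P.-S. Hsin, and Y.-A. Chen, *Generalized Statistics on Lattices*, Phys. Rev. X **16**, 011010 (2026), arXiv:2412.01886.
5. H. Xue, *Statistics of Abelian topological excitations*, arXiv:2412.07653.
6. C. Yang and Y.-A. Chen, *Higher-Group Statistics on Lattices*, arXiv:2611.16962.
7. H. Xue and X.-G. Wen, *Holographic Theory of Mixed-Dimensional Statistics and Conservation-Encoding Hopping-Operator Algebras*, arXiv:2607.08583.
8. H. Xue, *Gauge-Time Duality and the Classification of Finite Symmetries*, arXiv:2607.06279.
9. J. Haah, Phys. Rev. A **83**, 042330 (2011).
10. S. Vijay, J. Haah, and L. Fu, Phys. Rev. B **94**, 235157 (2016).
11. H. Song, N. Tantivasadakarn, W. Shirley, and M. Hermele, *Fracton Self-Statistics*, arXiv:2304.00028.
12. J. Haah, Commun. Math. Phys. **324**, 351 (2013).
13. B. Ruba and B. Yang, *Homological invariants of Pauli stabilizer codes*, arXiv:2204.06023; *Poincaré Duality and Quadratic Refinements over Laurent Rings*, arXiv:2609.25767.
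14. W. Shirley, E. Wickenden, B. Yang, A. Beaudry, and M. Hermele, *Algebraic theory of abelian fractons and beyond*, arXiv:2610.40596.
15. A. Kapustin and N. Sopenko, J. Math. Phys. **63**, 091903 (2022).
16. R. Thorngren and D. V. Else, Phys. Rev. X **8**, 011040 (2018).
17. *Lattice Translation Modulated Symmetries and TFTs*, arXiv:2510.03889.
18. N. Tantivasadakarn, Phys. Rev. Research **2**, 023353 (2020).
19. K. S. Brown, *Cohomology of Groups* (Springer, 1982).
20. W. Bruns and J. Herzog, *Cohen–Macaulay Rings* (Cambridge University Press, 1998).
21. S. Eilenberg and S. Mac Lane, Ann. of Math. **60**, 49 (1954).
22. H. Matsumura, *Commutative Ring Theory* (Cambridge University Press, 1986).
23. W. M. Singer, *Steenrod squares in spectral sequences I, II*, Trans. Amer. Math. Soc. **175**, 327 and 337 (1973).
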